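\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\def\BZ{\mathbb{Z}}
\def\BQ{\mathbb{Q}}
\def\BA{\mathbb{A}}
\def\CS{\mathcal{S}}
\def\oq{{\overline{q}}}
\def\br{{\mathbf{r}}}
\def\bc{{\mathbf{c}}}
\def\bla{{\boldsymbol{\lambda}}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bnu{{\boldsymbol{\nu}}}
\def\sq{\square}
\def\UU{U_{q,\oq}(\ddot{\mathfrak{gl}}_n)^{\br}}
\def\wUU{\widehat{U}^{\uparrow}_{q,\oq}(\ddot{\mathfrak{gl}}_n)^{\br}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{$W$--currents for parabolic sheaves via corners of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Negu\c{t}'s theorem that the elements $W_{ij}^k$ of the completed shifted quantum toroidal algebra annihilate the $K$--theory of moduli spaces of parabolic sheaves when $k>r_j$. Starting from the action of the generators on fixed points, we show that each pole of the generating series $W_{ij}(y)$ arises once from an addable corner and once from a removable corner, with opposite residues.
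\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The AGT correspondence \cite{AGT} predicts that $W$--algebras act on the cohomology of moduli spaces of framed sheaves on the plane. This was proved in \cite{MO,SV}, and extended to $K$--theory in \cite{W}. The version for sheaves with parabolic structure of type $\br=(r_1,\dots,r_n)$ along a line should involve a nilpotent of Jordan type $\br$. Here one has an action
\begin{equation}
\label{eqn:action}
\UU \curvearrowright K^\br
\end{equation}
of the shifted quantum toroidal algebra on the localized equivariant $K$--theory of the moduli spaces (\cite[Section 12]{FT}, \cite[Section 4]{Par}). In analogy with \cite{BK}, Negu\c{t} proposed a quotient of a completed half of this algebra as a candidate for the deformed $W$--algebra. The following result, \cite[Theorem 1.2]{Par}, says that this quotient acts on $K^\br$.

\begin{theorem}
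\label{thm:main}
For all $i,j,k\in\BZ$, formula \eqref{eqn:w} defines an element $W_{ij}^k\in\wUU$. If $k>r_j$, this element acts by $0$ on $K^\br$.
\end{theorem}

\noindent Our $W_{ij}^k$ are the coefficients of the series used in the proof in \cite{Par}. The expanded formula printed there omits a sign, see \eqref{eqn:modes} and Remark \ref{rem:signs}.

\subsection{} The proof in \cite{Par} realizes root vectors by derived schemes of flags of parabolic sheaves, and then telescopes a $K$--theoretic identity on fiber products of these schemes \cite[Lemma 6.2]{Wsurf}. It relies on analogues, for general $\br$, of several results of \cite{Wsurf,Aff}. The same theorem is quoted in \cite{Rect} to treat rectangular nilpotents.

The proof below uses no geometry beyond the fixed point formulas \eqref{eqn:e}--\eqref{eqn:psi} for the generators, which specify the action \eqref{eqn:action}. The only other input is the shuffle presentation of Subsection \ref{sub:shuffle}, which is needed to define $W_{ij}^k$ at all. The argument runs as follows. The Cartan series $\psi_s^+(y)$ has zeroes at the addable corners of color $s$, and poles at the removable corners of color $s-1$. The root series on its two sides have simple poles at the addable corners. So every term of $W_{ij}(y)$ has simple poles indexed by corners. The pole at an addable corner $\sq$ of $\bnu$ cancels the pole at the removable corner $\sq$ of $\bnu+\sq$.

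\subsection{} Cancellation between neighboring terms of a Gauss decomposition is not a new idea. It is the mechanism behind the telescoping sum of \cite{Par}. The fixed point approach goes back to \cite{W} for $n=1$, and Frassek, Pestun and Tsymbaliuk \cite{FPT} cancel residues in this way to prove that their Lax matrices of finite type $A$ are polynomial. Likewise, the formula of Proposition \ref{prop:chains} is due to Negu\c{t}: see \cite[Proposition 5.5]{Mod} for $n=1$, \cite{Aff} for $\br=(1,\dots,1)$, and \cite{Par} for the general statement. Our evaluation of shuffle elements along rows is in the spirit of \cite{T}, and writing matrix coefficients as residues is standard (see \cite{Mi} for a recent instance).

What we contribute is a short and complete route to the theorem, uniform in $n$ and $\br$. Proposition \ref{prop:chains} is proved by counting the zeroes and poles of a function of one variable. It yields a one--step recursion, which reduces the cancellation to the product of two residues. Finally, membership in the completion follows from a two--term identity, in place of the PBW theorem used in \cite{Par}.

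\section{The algebra and its $W$--currents}

\subsection{} Fix $n\geq 1$ and $\br=(r_1,\dots,r_n)$, with sum $r$. Set $r_{i+n}=r_i$, and define $\sigma_i$ for $i\in\BZ$ by $\sigma_0=0$ and $\sigma_i-\sigma_{i-1}=r_i$. Variables carry a color in $\BZ$, and $z$ of color $i$ is identified with $z\oq^2$ of color $i-n$. For $z,w$ of colors $i,j$, let
\begin{equation}
\label{eqn:zeta}
\zeta\left(\frac zw\right)=
\left(\frac{zq\oq^{\frac{2(i-j)}n}-wq^{-1}}{z\oq^{\frac{2(i-j)}n}-w}\right)^{\delta_{i\equiv j}}
\left(\frac{z\oq^{\frac{2(i+1-j)}n}-w}{zq\oq^{\frac{2(i+1-j)}n}-wq^{-1}}\right)^{\delta_{i+1\equiv j}}
\end{equation}
where congruences are modulo $n$. (The formulas of \cite{Par} are written for $n\geq 2$. For $n=1$ we follow the usual convention, in which both factors are present.) Directly from the definition,
\begin{equation}
\label{eqn:flip}
\zeta\left(\frac zw\right)=\zeta\left(\frac w{q^2z}\right)\qquad\text{if }q^2z\text{ is given color }i+1.
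\end{equation}

The algebra $\UU$ of \cite[Definition 2.2]{Par} is generated over $\BQ(q,\oq^{\frac1n})$ by elements $e_{i,k}$, $f_{i,k}$ and by the coefficients of the series
$$
\psi_i^+(y)=(-1)^{r_i}\sum_{b\geq0}\psi^+_{i,b}\,y^{-b}
$$
and $\psi_i^-(y)$. The index $i$ runs over $\BZ$, with the conventions
\begin{equation}
\label{eqn:period}
e_{i,k}=\oq^{-2k-r_{i+1}}e_{i-n,k},\qquad f_{i,k}=\oq^{-2k+r_i}f_{i-n,k}
\end{equation}
and $\psi_i^\pm(y)=(q^r\oq^{r_i})^{\pm1}\psi^\pm_{i-n}(y\oq^2)$. We will not need the defining relations.

\subsection{}
\label{sub:shuffle}
The subalgebras $U^+$ and $U^-$ generated by the $e$'s and by the $f$'s are identified with the shuffle algebra $\CS$ and its opposite \cite{Tor}. Let us state this concretely. Take $\bc=(c_1,\dots,c_N)\in\BZ^N$ and a rational function $\rho$ of variables $z_1,\dots,z_N$ of colors $c_1,\dots,c_N$. Put
$$
S_\bc(\rho)=\Sym\left[\rho(z_1,\dots,z_N)\prod_{a<b}\zeta\left(\frac{z_b}{z_a}\right)\right].
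$$
Here one converts all colors to $\{1,\dots,n\}$, and then sums over the permutations of the variables of each color. The algebra $\CS$ is spanned by the $S_\bc(\rho)$ with $\rho$ a Laurent polynomial. Its product is
$$
S_{\bc''}(\rho'')*S_{\bc'}(\rho')=S_{(\bc',\bc'')}(\rho'\rho''),
$$
with $\rho'$ and $\rho''$ written in disjoint sets of variables. This rule holds for rational $\rho',\rho''$ as well. To account for \eqref{eqn:period}, set
$$
\kappa^+_\bc=\prod_{a=1}^N\oq^{-r_{c_a+1}\left\lfloor\frac{c_a-1}n\right\rfloor},\qquad
\kappa^-_\bc=\prod_{a=1}^N\oq^{\,r_{c_a}\left\lfloor\frac{c_a-1}n\right\rfloor}.
$$
If $S_\bc(\rho)\in\CS$, let $e_\bc(\rho)\in U^+$ and $f_\bc(\rho)\in U^-$ be the elements corresponding to $\kappa_\bc^+S_\bc(\rho)$ and $\kappa_\bc^-S_\bc(\rho)$. The identifications are then given by
\begin{equation}
\label{eqn:words}
\begin{aligned}
e_\bc(z_1^{k_1}\cdots z_N^{k_N})&=e_{c_N,k_N}\cdots e_{c_1,k_1},\\
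f_\bc(z_1^{k_1}\cdots z_N^{k_N})&=f_{c_1,k_1}\cdots f_{c_N,k_N}.
\end{aligned}
\end{equation}
By \cite{Tor} (or \cite{Shuf} if $n=1$), we have $S_\bc(\rho)\in\CS$ also when
\begin{equation}
\label{eqn:root}
\bc=(i,\dots,j-1),\qquad
\rho=\frac{M(z_i,\dots,z_{j-1})}{\prod_{a=i}^{j-2}\left(1-\frac{q^2z_a}{z_{a+1}}\right)}
\end{equation}
for $i<j$ and a Laurent polynomial $M$, where the variables are indexed by their colors. The resulting elements are the root vectors $e^M_{[i;j)}$ and $f^M_{[i;j)}$.\footnote{The factors $\kappa^\pm_\bc$ are implicit in \cite{Par}. They ensure that $e_{[i;i+1),k}=e_{i,k}$ for every $i\in\BZ$, and they are the ones in (2.35), (4.10) and (4.11) there. All numbers refer to the arXiv version.} For $M=z_i^k$ we write $e_{[i;j),k}$ and $f_{[i;j),k}$.

\subsection{} The subalgebra $U^{+,\uparrow}\subset U^+$ is generated by the elements $e_{[i;j)}^{M_k}$ for $i<j$ and $k\geq1$, where
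$$
M_k=\prod_{a=i}^{j-1}\left(z_a\oq^{\frac{2a}n}\right)^{\left\lceil\frac{(a-i+1)k}{j-i}\right\rceil-\left\lceil\frac{(a-i)k}{j-i}\right\rceil}.
$$
One defines $U^{-,\uparrow}\subset U^-$ in the same way.

\begin{proposition}
\label{prop:up}
If $M$ is a monomial with non-negative exponents that is divisible by $z_i$, then $e^M_{[i;j)}\in U^{+,\uparrow}$ and $f^M_{[i;j)}\in U^{-,\uparrow}$.
\end{proposition}

\begin{proof}
We treat $e$, since $f$ differs only in the order of products. Use induction on $j-i$. Suppose that $z_t$ divides $M$ for some $i<t<j$, and write $M=M'(z_i,\dots,z_{t-1})M''(z_t,\dots,z_{j-1})$. Cancelling one denominator in \eqref{eqn:root} gives the familiar identity (cf. \cite{Shuf})
$$
e_{[i;j)}^M-q^2e_{[i;j)}^{Mz_{t-1}/z_t}=e^{M''}_{[t;j)}\,e^{M'}_{[i;t)}.
$$
The right-hand side lies in $U^{+,\uparrow}$ by induction. By repeating this move, we see that $e^M_{[i;j)}$ is a non-zero multiple of $e_{[i;j),k}$ modulo the subspace $U^{+,\uparrow}$, where $k=\deg M$. This applies in particular to $M_k$. Hence $e_{[i;j),k}$ lies in $U^{+,\uparrow}$, and then so does $e^M_{[i;j)}$.
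\end{proof}

\subsection{} Following \cite[(4.27)--(4.29)]{Par}, put $e_{[s;s)}(y)=f_{[s;s)}(y)=1$ and
$$
e_{[s;i)}(y)=-\sum_{a\geq1}\frac{e_{[s;i),a}}{y^a},\qquad
f_{[s;j)}(y)=-\sum_{c\geq1}\frac{f_{[s;j),c}}{y^c}
$$
for $s<i$ and $s<j$. With $y_s=q^{2(s-j)}y$, define $W_{ij}(y)=\sum_{k\in\BZ}W_{ij}^k\,y^{r_j-k}$ by
\begin{equation}
\label{eqn:w}
W_{ij}(y)=\sum_{s\leq\min(i,j)}(-q)^{j-s}q^{2\sigma_j-2\sigma_s}\;
e_{[s;i)}(y_s)\;y_s^{r_s}\psi_s^+(y_s)\;f_{[s;j)}(y_s).
\end{equation}
In terms of modes, this reads
\begin{multline}
\label{eqn:modes}
W_{ij}^k=\sum_{s\leq\min(i,j)}\varepsilon_s(-1)^{j-s}q^{2\sigma_j-2\sigma_s+(j-s)(2k-2r_j+1)}\\
\cdot\sum_{a+b+c=k+r_s-r_j}e_{[s;i),a}\,\psi^+_{s,b}\,f_{[s;j),c}
\end{multline}
where $\varepsilon_s=(-1)^{r_s+\delta_{s,i}+\delta_{s,j}}$. The inner sum is over $a,c\geq1$ and $b\geq0$, except that $a=0$ if $s=i$ and $c=0$ if $s=j$, with $e_{[s;s),0}=f_{[s;s),0}=1$. Apart from $\varepsilon_s$, this is \cite[(2.33)]{Par}.

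The completion $\wUU$ consists of possibly infinite sums of products $e\psi f$, with $e\in U^{+,\uparrow}$ and $f\in U^{-,\uparrow}$ homogeneous and $\psi$ a monomial in the $\psi^+_{s,b}$. The homogeneous degrees of the shuffle elements $e$ and $f$ must be bounded above, and their numbers of variables must tend to infinity. In \eqref{eqn:modes}, each $s$ contributes finitely many terms, in $i-s$ and $j-s$ variables, and $a,c$ are bounded independently of $s$. Together with Proposition \ref{prop:up}, this gives
\begin{equation}
\label{eqn:member}
W_{ij}^k\in\wUU.
\end{equation}

\section{Fixed points}

\subsection{} The space $K^\br$ has a basis $|\bnu\rangle$ over $\BQ(q,\oq^{\frac1n},u_1,\dots,u_r)$, indexed by torus fixed points. These are $r$--tuples $\bnu$ of Young diagrams, drawn in $r$ separate quadrants. Set $u_{a+r}=u_a\oq^{-1}$, and write $\widehat a=i$ if $\sigma_{i-1}<a\leq\sigma_i$. The box $\sq=(\alpha,\beta)\in\BZ_{\geq0}^2$ of the $a$--th quadrant lies in row $\beta$, and has
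$$
\text{color }\ \widehat a+\beta,\qquad\text{weight }\ \chi_\sq=u_a^2q^{2\alpha}.
$$
An \textbf{$i$--box} is a box of color $\equiv i$. When we call a box an $i$--box, its weight is understood to be converted to color $i$. Distinct $i$--boxes have distinct weights. For $y$ of color $i$, formula \eqref{eqn:zeta} shows that $\zeta(\chi_\sq/y)$ has
\begin{equation}
\label{eqn:rule}
\begin{aligned}
&\text{simple zeroes at the weights of }\ \sq+(1,0)\ \text{ and }\ \sq+(0,1),\\
&\text{simple poles at the weights of }\ \sq\ \text{ and }\ \sq+(1,1),
\end{aligned}
\end{equation}
for those of the four boxes that are $i$--boxes, and no other zeroes or poles. Define
$$
\Psi_{i,\bnu}(y)=\prod_{\widehat a=i}\left(u_a-\frac y{u_a}\right)\prod_{\sq\in\bnu}\zeta\left(\frac{\chi_\sq}y\right).
$$
Then $\Psi_{i,\bnu}(y)=\oq^{-r_i}\Psi_{i-n,\bnu}(y\oq^2)$. By \eqref{eqn:flip}, adding any box has the effect
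\begin{equation}
\label{eqn:add}
\frac{\Psi_{i,\bnu+\sq}(y)}{\Psi_{i,\bnu}(y)}=\zeta\left(\frac{\chi_\sq}y\right),\qquad
\frac{\Psi_{i+1,\bnu+\sq}(q^2y)}{\Psi_{i+1,\bnu}(q^2y)}=\zeta\left(\frac y{\chi_\sq}\right).
\end{equation}

\begin{proposition}
\label{prop:corners}
The zeroes and poles of $\Psi_{i,\bnu}$ on $\BA^1$ are simple. The zeroes are the weights of the addable $i$--boxes of $\bnu$. The poles are $q^2$ times the weights of the removable $(i-1)$--boxes of $\bnu$.
\end{proposition}

\begin{proof}
By \eqref{eqn:rule}, all zeroes and poles are weights of $i$--boxes, and the order of vanishing at the $i$--box $(\alpha,\beta)$ is
$$
\delta_{\alpha=\beta=0}+\delta_{(\alpha-1,\beta)\in\bnu}+\delta_{(\alpha,\beta-1)\in\bnu}-\delta_{(\alpha,\beta)\in\bnu}-\delta_{(\alpha-1,\beta-1)\in\bnu}.
$$
This is $1$ if $(\alpha,\beta)$ is addable, $-1$ if $(\alpha-1,\beta-1)$ is removable, and $0$ otherwise.
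\end{proof}

\noindent In particular, if $\chi$ is the weight of an $i$--box $\sq$, then $\Psi_{i,\bnu}(\chi)$ is finite and non-zero for $\sq\in\bnu$, and $\Psi_{i+1,\bnu}(q^2\chi)$ is finite and non-zero for $\sq\notin\bnu$.

\subsection{} Write $\Res_xg$ for the residue of $g(y)\frac{dy}y$ at $y=x\neq0$. It is invariant under rescaling of $y$. For $x,y$ of the same color, let
$$
\gamma=\Res_x\zeta(x/y)=-\Res_x\zeta(y/x),
$$
so that $\gamma=q^{-1}-q$ if $n\geq2$. In the action \eqref{eqn:action}, the generator $e_{i,k}$ adds an $i$--box and $f_{i,k}$ removes one. If $\sq$ is an addable $i$--box of $\bnu$ with weight $\chi$, then
\begin{align}
\langle\bnu+\sq|e_{i,k}|\bnu\rangle&=\gamma\,\chi^k\,q^{-r_{i+1}}\Psi_{i+1,\bnu}(q^2\chi),\label{eqn:e}\\
\langle\bnu|f_{i,k}|\bnu+\sq\rangle&=-q^{-1}\gamma\,\chi^k\,\Psi_{i,\bnu+\sq}(\chi)^{-1}.\label{eqn:f}
\end{align}
The Cartan series is diagonal, and is given by the expansion at $y=\infty$ of
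\begin{equation}
\label{eqn:psi}
y^{r_i}\psi_i^+(y)|\bnu\rangle=q^{\sigma_i}\Psi_{i,\bnu}(y)|\bnu\rangle.
\end{equation}
These are formulas (4.5)--(4.7) of \cite{Par}, the first one rewritten using \eqref{eqn:flip}. By \eqref{eqn:add}, we may express \eqref{eqn:e} and \eqref{eqn:f} as residues:
\begin{equation}
\label{eqn:res}
\begin{aligned}
\langle\bnu+\sq|e_{i,0}|\bnu\rangle&=-q^{-r_{i+1}}\Res_{q^2\chi}\Psi_{i+1,\bnu+\sq},\\
\langle\bnu|f_{i,0}|\bnu+\sq\rangle&=-q^{-1}\Res_\chi\Psi_{i,\bnu}^{-1}.
\end{aligned}
\end{equation}

\section{The action of the $W$--currents}

\subsection{} A \textbf{$\bc$--chain} from $\bnu$ to $\bla$ is a sequence of fixed points $\bnu=\bnu_0\subset\dots\subset\bnu_N=\bla$ in which $\bnu_a\backslash\bnu_{a-1}$ is a single $c_a$--box. We denote its weight by $\chi_a$.

\begin{proposition}
\label{prop:chains}
Let $\rho$ be a Laurent polynomial, or let $(\bc,\rho)$ be as in \eqref{eqn:root}. Then
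\begin{align*}
\langle\bla|e_\bc(\rho)|\bnu\rangle&=\sum\rho(\chi_1,\dots,\chi_N)\prod_{a=1}^N\langle\bnu_a|e_{c_a,0}|\bnu_{a-1}\rangle,\\
\langle\bnu|f_\bc(\rho)|\bla\rangle&=\sum\rho(\chi_1,\dots,\chi_N)\prod_{a=1}^N\langle\bnu_{a-1}|f_{c_a,0}|\bnu_a\rangle,
\end{align*}
where the sums run over the $\bc$--chains from $\bnu$ to $\bla$, and every summand is finite.
\end{proposition}

\begin{proof}
For Laurent polynomials this follows from \eqref{eqn:words}, and the corresponding $S_\bc(\rho)$ span $\CS$. So it is enough to show that each right-hand side depends only on the rational function $\kappa_\bc^\pm S_\bc(\rho)$, and does so linearly. We may assume that $\bnu\subset\bla$ and that the colors of $\bla\backslash\bnu$ are $c_1,\dots,c_N$, up to order and modulo $n$. Otherwise there are no chains for any function in these variables.

By \eqref{eqn:add}, \eqref{eqn:e} and \eqref{eqn:f}, the two products of matrix coefficients are equal to $\prod_{a<b}\zeta(\chi_b/\chi_a)$ times
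$$
\prod_a\gamma q^{-r_{c_a+1}}\Psi_{c_a+1,\bnu}(q^2\chi_a)\qquad\text{and}\qquad
\prod_a\frac{-q^{-1}\gamma}{\Psi_{c_a,\bla}(\chi_a)}
$$
respectively. By the periodicity of $\Psi$, these two expressions are $\kappa_\bc^\pm$ times constants that depend only on $\bla$ and $\bnu$. It therefore suffices to prove that
\begin{equation}
\label{eqn:limit}
\sum_{\bc\text{--chains}}\rho(\chi_1,\dots,\chi_N)\prod_{a<b}\zeta\left(\frac{\chi_b}{\chi_a}\right)
=\lim_{t\to1}S_\bc(\rho)\Big(t^{\,\text{row of }\sq}\chi_\sq\Big)_{\sq\in\bla\backslash\bnu}.
\end{equation}
The symmetrization on the right is a sum over all bijections $T:\bla\backslash\bnu\to\{1,\dots,N\}$ such that $\sq$ is a $c_{T(\sq)}$--box. The chains are those $T$ that increase along rows and columns. Let
\begin{align*}
Z&=\{\sq\ :\ T(\sq+(0,1))<T(\sq)\},\\
P&=\{\sq\ :\ T(\sq+(1,1))\leq T(\sq)+1\},
\end{align*}
where all boxes mentioned must lie in $\bla\backslash\bnu$. We examine the summand indexed by $T$, using \eqref{eqn:rule}.

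No denominator vanishes identically in $t$. Those that vanish at $t=1$ contribute at most one simple pole for each $\sq\in P$. This pole comes from $\zeta$ if $T(\sq+(1,1))<T(\sq)$, and from $\rho$ if $T(\sq+(1,1))=T(\sq)+1$. Each $\sq\in Z$ contributes a zero of $\zeta$ at $t=1$.

If $T$ fails to increase along some row, then a factor $\zeta$ vanishes identically in $t$, and the summand is $0$. So suppose that $T$ increases along rows. For $\sq\in P$, the whole $2\times2$ square with lower left corner $\sq$ lies in $\bla\backslash\bnu$, and
$$
T(\sq+(0,1))<T(\sq+(1,1))\leq T(\sq)+1\leq T(\sq+(1,0)).
$$
As $T$ is injective, both $\sq$ and $\sq+(1,0)$ lie in $Z$. Thus $P\subset Z$, and a rightmost box of $Z$ cannot lie in $P$. If $Z\neq\emptyset$, then $|Z|>|P|$ and the summand tends to $0$. If $Z=\emptyset$, then $T$ is a chain and $P=\emptyset$, so we may set $t=1$. This proves \eqref{eqn:limit}.
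\end{proof}

\subsection{} Fix $i,j\in\BZ$ and fixed points $\bla,\bmu$. For $s\leq\min(i,j)$ and any $\bnu$, put
$$
E_{s,\bnu}(y)=\langle\bla|e_{[s;i)}(y)|\bnu\rangle,\qquad
F_{s,\bnu}(y)=\langle\bnu|f_{[s;j)}(y)|\bmu\rangle.
$$
The series $E_{i,\bnu}$ and $F_{j,\bnu}$ are constant. For $s<i$, apply Proposition \ref{prop:chains} and the expansion $-\sum_{a\geq1}(\chi/y)^a=(1-y/\chi)^{-1}$. Indexing the boxes of a chain by $s,\dots,i-1$, we find that $E_{s,\bnu}(y)$ is the sum over chains in which $\rho$ is replaced by
$$
\frac1{\left(1-\frac y{\chi_s}\right)\left(1-\frac{q^2\chi_s}{\chi_{s+1}}\right)\cdots\left(1-\frac{q^2\chi_{i-2}}{\chi_{i-1}}\right)}.
$$
The same holds for $F_{s,\bnu}(y)$ when $s<j$. So both series are expansions of rational functions, with at most simple poles, located at the weights of the addable $s$--boxes of $\bnu$. For $s<\min(i,j)$, splitting off the first box of a chain gives the recursion
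\begin{equation}
\label{eqn:rec}
\begin{aligned}
E_{s,\bnu}(y)&=\sum_\sq\frac{\langle\bnu+\sq|e_{s,0}|\bnu\rangle}{1-y/\chi_\sq}\,E_{s+1,\bnu+\sq}(q^2\chi_\sq),\\
F_{s,\bnu}(y)&=\sum_\sq\frac{\langle\bnu|f_{s,0}|\bnu+\sq\rangle}{1-y/\chi_\sq}\,F_{s+1,\bnu+\sq}(q^2\chi_\sq),
\end{aligned}
\end{equation}
where $\sq$ runs over the addable $s$--boxes of $\bnu$. The values on the right are finite: by Proposition \ref{prop:corners}, the point $q^2\chi_\sq$ is a pole of $\Psi_{s+1,\bnu+\sq}$, whereas the poles of $E_{s+1,\bnu+\sq}$ and $F_{s+1,\bnu+\sq}$ are among its zeroes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is \eqref{eqn:member}. For the second, let
$$
G_{s,\bnu}=E_{s,\bnu}\,\Psi_{s,\bnu}\,F_{s,\bnu},\qquad
\omega_s=(-q)^{j-s}q^{2\sigma_j-\sigma_s}.
$$
By \eqref{eqn:w} and \eqref{eqn:psi}, the series $\langle\bla|W_{ij}(y)|\bmu\rangle$ is the expansion at $\infty$ of
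\begin{equation}
\label{eqn:sum}
\sum_{s\leq\min(i,j)}\ \sum_\bnu\ \omega_s\,G_{s,\bnu}(y_s).
\end{equation}
The sum is finite, since a non-zero term has $\bnu\subset\bla$ and $|\bla\backslash\bnu|=i-s$. We must show that \eqref{eqn:sum} is a polynomial in $y$.

By Proposition \ref{prop:corners}, the poles of $G_{s,\bnu}$ on $\BA^1$ are at most simple, and of two kinds:
\begin{enumerate}
\item[(A)] at $\chi_\sq$, for an addable $s$--box $\sq$ of $\bnu$, provided that $s<\min(i,j)$;
\item[(R)] at $q^2\chi_\sq$, for a removable $(s-1)$--box $\sq$ of $\bnu$.
\end{enumerate}
Indeed, at an addable box $\Psi_{s,\bnu}$ has a simple zero, while $E_{s,\bnu}$ and $F_{s,\bnu}$ have at most simple poles. If $s=\min(i,j)$, one of the latter two is constant, so there is no pole.

The assignment $(s,\bnu,\sq)\mapsto(s+1,\bnu+\sq,\sq)$ is a bijection from the triples of kind (A) to those of kind (R). Fix a triple of kind (A), and write $\bnu'=\bnu+\sq$ and $\chi=\chi_\sq$. Since $\Res_\chi(1-y/\chi)^{-1}=-1$, formulas \eqref{eqn:res} and \eqref{eqn:rec} give
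\begin{align*}
\Res_\chi E_{s,\bnu}&=q^{-r_{s+1}}E_{s+1,\bnu'}(q^2\chi)\cdot\Res_{q^2\chi}\Psi_{s+1,\bnu'},\\
\Res_\chi F_{s,\bnu}&=q^{-1}F_{s+1,\bnu'}(q^2\chi)\cdot\Res_\chi\Psi_{s,\bnu}^{-1}.
\end{align*}
Multiplying these two equalities, we obtain
$$
\Res_\chi G_{s,\bnu}=\frac{\Res_\chi E_{s,\bnu}\cdot\Res_\chi F_{s,\bnu}}{\Res_\chi\Psi_{s,\bnu}^{-1}}
=q^{-1-r_{s+1}}\Res_{q^2\chi}G_{s+1,\bnu'}.
$$
Now $y_s=\chi$ if and only if $y_{s+1}=q^2\chi$, and $\omega_s=-q^{1+r_{s+1}}\omega_{s+1}$. So in \eqref{eqn:sum} the two matched poles lie at the same value of $y$ and have opposite residues. Hence \eqref{eqn:sum} has no poles on $\BA^1$, and is a polynomial. Its coefficient of $y^{r_j-k}$ is $\langle\bla|W_{ij}^k|\bmu\rangle$, which therefore vanishes for $k>r_j$.
\end{proof}

\begin{remark}
\label{rem:signs}
The sign $\varepsilon_s$ in \eqref{eqn:modes} cannot be dropped. Let $\bla$ consist of a single $(i-1)$--box $\sq$. Take either $j=i$ and $\bmu=\bla$, or $j=i+1$ and $\bmu=\{\sq,\sq+(0,1)\}$. In both cases \eqref{eqn:sum} has just two terms, with $(s,\bnu)=(i,\bla)$ and $(i-1,\emptyset)$. The first has exactly one pole on $\BA^1$, so it contributes a non-zero amount to $\langle\bla|W_{ij}^k|\bmu\rangle$ for every $k>r_j$. The relative sign of the two terms is thus forced. Since $\varepsilon_i/\varepsilon_{i-1}$ takes opposite values in the two cases, it equals $-1$ in one of them.
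\end{remark}

\end{document}
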